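\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathscr{M}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title{The quantum sl(N) graph invariant and diagonal decorations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Lobb and Zentner's theorem that the Euler
characteristic of the moduli space of decorations of a colored trivalent graph
is the value at $q=1$ of its quantum $sl(N)$ polynomial. We write decorations
as projection matrices and set their off-diagonal entries to zero one at a
time. No step changes the Euler characteristic, and what remains is the set of
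states by which the polynomial is defined. The proof works for all colors, and
it also answers a question of Zhuang on Tait colorings.
\end{abstract}

\maketitle

\section*{Introduction}
Murakami, Ohtsuki, and Yamada \cite{MOY} defined a polynomial $P_N(\Gamma)$ of
a colored planar trivalent graph $\Gamma$ as a sum over \emph{states}, which
are labellings of the edges by subsets of an $N$-element set. Lobb and Zentner
\cite{LZ} labelled the edges by subspaces of $\C^N$ instead. They obtained a
moduli space $\M(\Gamma)$, identified it with a space of $SU(N)$
representations, and proved that $\chi(\M(\Gamma))=P_N(\Gamma)(1)$ when the
colors are $1$ and $2$. Grant \cite{Gr} extended this to all colors, and Zhuang
\cite{Zh} proved an analogue for Tait colorings of bipartite planar graphs.

All three proofs check that the Euler characteristic obeys a list of local
moves. In \cite{LZ} there are five moves. Three are handled by fiber bundles,
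and the other two by a case analysis, Hardt triviality, and the Mayer--Vietoris
sequence. One must then know that the moves determine $P_N$, a fact for which
Grant supplies a proof by way of link diagrams \cite[Section 5]{Gr}.

In this paper we use no moves. The states are exactly the decorations by
coordinate subspaces, and the rest of $\M(\Gamma)$ splits into finitely many
pieces, each an explicit product with a circle. The idea behind this is the
classical one of counting the fixed points of a torus action, but we need no
theorem about group actions. Apart from counting cells, the only result we use
is that compact semialgebraic sets can be triangulated.

The first section gives the definitions, the statements, and their relation to
earlier work on torus actions. The proofs are in the second.

\section{Background and Results}

\subsection{Colored trivalent graphs and MOY states}
A \emph{colored trivalent graph} is a finite oriented trivalent graph $\Gamma$
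in the plane with a positive integer $c(e)$ on each edge $e$. Circles without
vertices are allowed and count as edges. At each vertex we require that two
edges $e',e''$ both enter or both leave, that the third edge $e$ does the
opposite, and that $c(e)=c(e')+c(e'')$. We keep the names $e,e',e''$ for the
edges at a vertex throughout.

\begin{definition}
\label{statedef}
A \emph{state} $\sigma$ of $\Gamma$ assigns to each edge $e$ a subset
$\sigma(e)\subset\{1,\dots,N\}$ with $c(e)$ elements, so that at every vertex
$\sigma(e)$ is the disjoint union of $\sigma(e')$ and $\sigma(e'')$.
\end{definition}

The definition of the polynomial in \cite{MOY}, with the variable normalized as
in \cite{LZ} and \cite[Section 2]{Wu}, is
\[
P_N(\Gamma)=\sum_{\text{states }\sigma} q^{w(\sigma)} ,
\]
where
\[
w(\sigma)=\sum_{i=1}^N (2i-N-1)\rot(C_i)
+\frac12\sum_{\text{vertices}}\ \sum_{i\in\sigma(e')}\ \sum_{j\in\sigma(e'')}
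\sgn(j-i).
\]
Here $C_i$ is the family of oriented circles formed by the edges whose label
contains $i$, $\rot(C_i)$ is its total rotation number, and $e'$ lies to the
left of $e''$ when the edges at the vertex point upwards. The exponents will
play no role. Each state contributes one power of $q$, so
\begin{equation}
\label{count}
P_N(\Gamma)(1)=\#\{\text{states of }\Gamma\}.
\end{equation}

\subsection{The moduli space and the main theorem}

\begin{definition}[\cite{LZ}]
An \emph{admissible decoration} of $\Gamma$ assigns to each edge $e$ a subspace
$V_e\subset\C^N$ of dimension $c(e)$, so that at every vertex $V_{e'}$ and
$V_{e''}$ are orthogonal and span $V_e$. The space $\M(\Gamma)$ is the set of
admissible decorations, topologized as a subset of the product of Grassmannians
$\prod_e\mathbb{G}(c(e),N)$.
\end{definition}

\begin{theorem}
\label{main}
Every colored trivalent graph $\Gamma$ satisfies
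\[
\chi(\M(\Gamma))=P_N(\Gamma)(1).
\]
\end{theorem}

For colors $1$ and $2$ this is the main theorem of \cite{LZ}, and for general
colors it is the main theorem of \cite{Gr}. Our proof concerns the Euler
characteristic only, and does not address the conjecture in \cite{LZ} that the
odd homology of $\M(\Gamma)$ vanishes.

The same proof applies to Zhuang's space. For a finite trivalent graph $G$, let
$\mathcal{T}(G)$ be the space of assignments of a line in $\C^3$ to each edge
such that the three lines at every vertex are pairwise orthogonal. A
\emph{Tait coloring} of $G$ labels the edges by $1,2,3$ so that all three labels
occur at every vertex.

\begin{proposition}
\label{tait}
For every finite trivalent graph $G$, the number of Tait colorings of $G$ is
$\chi(\mathcal{T}(G))$.
\end{proposition}

Zhuang proved this for bipartite planar graphs and asked whether it holds for
all planar graphs \cite[Theorem 1 and Question 1]{Zh}. Neither hypothesis is
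needed.

\subsection{Relation to torus actions}
The group $U(N)$ acts on $\M(\Gamma)$. In terms of representations this is the
conjugation action, which Wang \cite{Wa} uses to study the analogous spaces for
links. The fixed points of the diagonal torus are the decorations by coordinate
subspaces. Theorem \ref{main} is therefore an instance of the principle that a
reasonable space with a torus action has the same Euler characteristic as its
fixed set, because the other orbits contribute zero. This principle is
classical: see \cite{HS} for homogeneous spaces, \cite{Ko} for manifolds, and
\cite[Chapter III]{Br} for more general spaces. We claim no originality for it,
although we have not seen it applied to $\M(\Gamma)$.

The space $\M(\Gamma)$ can be singular, so the version for manifolds does not
apply, and we do not invoke the general one. The case we need has a direct
proof, because a nonzero off-diagonal matrix entry can be rotated onto the
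positive real axis in exactly one way.

\section{Proofs}
We first recall a property of the Euler characteristic, then show that
off-diagonal entries may be discarded, and finally write $\M(\Gamma)$ in terms
of matrices.

\subsection{Counting cells}
We use the triangulation theorem \cite[Theorem 9.2.1]{BCR} in the following
form: \emph{if $B\subset A$ are compact semialgebraic subsets of $\R^n$, then
$(A,B)$ is homeomorphic to a pair consisting of a finite simplicial complex and
a subcomplex.} In particular such sets have Euler characteristics. The next
lemma is standard.

\begin{lemma}
\label{cells}
For a finite CW pair $(A,B)$, the number $\chi(A)-\chi(B)$ depends only on the
homeomorphism type of $A\setminus B$.
\end{lemma}

\begin{proof}
The one-point compactification of $A\setminus B$ is $A/B$, where $A/\emptyset$
means $A$ with a disjoint point added. Its cells are the cells of $A$ not in
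$B$, together with one extra $0$-cell. Hence $\chi(A)-\chi(B)=\chi(A/B)-1$.
\end{proof}

\subsection{Discarding off-diagonal entries}

\begin{proposition}
\label{diag}
Let $X$ be a compact real algebraic set of $m$-tuples of complex $N\times N$
matrices, preserved under simultaneous conjugation by diagonal unitary
matrices. Let $D\subset X$ consist of the tuples all of whose matrices are
diagonal. Then $\chi(X)=\chi(D)$.
\end{proposition}

\begin{proof}
Choose one of the $m$ matrices and a position $(i,j)$ with $i\neq j$, and let
$z\colon X\to\C$ be that entry. Put
\[
Z=\{x\in X : z(x)=0\},\qquad Y=\{x\in X : z(x)\in[0,\infty)\}.
\]
These sets are compact and semialgebraic, so $(X,Z)$ and $(Y,Z)$ are finite CW
pairs.

Let $t\in S^1\subset\C$ act on $X$ by conjugation with the diagonal matrix that
has $t$ in the $i$th place and $1$ elsewhere. Then $z(t\cdot x)=t\,z(x)$.
Therefore
\[
S^1\times(Y\setminus Z)\longrightarrow X\setminus Z,\qquad
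(t,y)\longmapsto t\cdot y
\]
is a homeomorphism, with inverse $x\mapsto(u,\,u^{-1}\cdot x)$ where
$u=z(x)/|z(x)|$. Lemma \ref{cells}, applied to the pairs $(X,Z)$ and
$(S^1\times Y,\,S^1\times Z)$, gives
\[
\chi(X)-\chi(Z)=\chi(S^1\times Y)-\chi(S^1\times Z)=0,
\]
since $\chi(S^1)=0$.

Conjugation by a diagonal matrix only rescales entries, so $Z$ again satisfies
the hypotheses of the proposition. We may thus repeat the step for each
off-diagonal entry in turn, and we arrive at $D$.
\end{proof}

\subsection{Proof of main theorem}

\begin{proof}[Proof of Theorem \ref{main}]
Replace each subspace $V_e$ by the orthogonal projection $p_e$ onto it; this is
the usual embedding of a Grassmannian in the space of matrices. Two subspaces
are orthogonal exactly when the product of their projections is zero, and the
sum of the projections is then the projection onto their span. So $\M(\Gamma)$
is the set of tuples of $N\times N$ matrices $(p_e)$ with
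\begin{align*}
p_e=p_e^*=p_e^2,\qquad \tr p_e&=c(e) &&\text{for every edge,}\\
p_{e'}p_{e''}=0,\qquad p_e&=p_{e'}+p_{e''} &&\text{at every vertex.}
\end{align*}
This is a real algebraic set. It is compact because the entries of an
orthogonal projection are bounded by $1$, and it is preserved under unitary
conjugation. By Proposition \ref{diag}, it has the same Euler characteristic as
its set of diagonal points.

A diagonal projection has entries $0$ and $1$, so it amounts to the set
$\sigma(e)\subset\{1,\dots,N\}$ of places where a $1$ occurs on the diagonal.
The equations now say that $\sigma(e)$ has $c(e)$ elements, and that at every
vertex $\sigma(e')$ and $\sigma(e'')$ are disjoint with union $\sigma(e)$. This
is Definition \ref{statedef}. The diagonal points therefore form a finite set in
bijection with the states, and \eqref{count} gives
\[
\chi(\M(\Gamma))=\#\{\text{states of }\Gamma\}=P_N(\Gamma)(1). \qedhere
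\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{tait}]
In the same way, $\mathcal{T}(G)$ is the set of tuples of $3\times3$ orthogonal
projections of trace $1$, one for each edge, whose pairwise products vanish at
every vertex. Proposition \ref{diag} applies. A diagonal point gives each edge
one of the three coordinate axes, with distinct axes at every vertex, and so is
the same thing as a Tait coloring.
\end{proof}

\begin{thebibliography}{MOY}

\bibitem[BCR]{BCR}
J.~Bochnak, M.~Coste, and M.-F.~Roy,
\emph{Real algebraic geometry},
Ergeb. Math. Grenzgeb. (3) \textbf{36}, Springer, 1998.

\bibitem[Br]{Br}
G.~E.~Bredon,
\emph{Introduction to compact transformation groups},
Academic Press, 1972.

\bibitem[Gr]{Gr}
J.~Grant,
\emph{The moduli problem of Lobb and Zentner and the coloured $sl(N)$ graph
invariant},
J. Knot Theory Ramifications \textbf{22} (2013), no.~10, 1350060;
arXiv:1212.4511.

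\bibitem[HS]{HS}
H.~Hopf and H.~Samelson,
\emph{Ein Satz \"uber die Wirkungsr\"aume geschlossener Liescher Gruppen},
Comment. Math. Helv. \textbf{13} (1941), 240--251.

\bibitem[Ko]{Ko}
S.~Kobayashi,
\emph{Fixed points of isometries},
Nagoya Math. J. \textbf{13} (1958), 63--68.

\bibitem[LZ]{LZ}
A.~Lobb and R.~Zentner,
\emph{The quantum $sl(N)$ graph invariant and a moduli space},
Int. Math. Res. Not. IMRN (2014), no.~7, 1956--1972; arXiv:1204.5372.

\bibitem[MOY]{MOY}
H.~Murakami, T.~Ohtsuki, and S.~Yamada,
\emph{Homfly polynomial via an invariant of colored plane graphs},
Enseign. Math. (2) \textbf{44} (1998), 325--360.

\bibitem[Wa]{Wa}
J.~Wang,
\emph{Colored $sl(N)$ homology and $SU(N)$ representations},
arXiv:2211.08409.

\bibitem[Wu]{Wu}
H.~Wu,
\emph{A colored $sl(N)$-homology for links in $S^3$},
Dissertationes Math. \textbf{499} (2014); arXiv:0907.0695.

\bibitem[Zh]{Zh}
Z.~Zhuang,
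\emph{Tait coloring and a moduli space},
arXiv:2111.10567.

\end{thebibliography}

\end{document}
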